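\documentclass[12pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\db}{\partial_t^\beta}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Time-Fractional Stochastic Porous Medium Equations with Nonlinear Multiplicative Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove well-posedness for the porous medium equation with a Caputo derivative of order $\beta\in(\frac12,1)$ and pointwise multiplicative noise. For spatially coloured noise the result covers every exponent $m>1$, all bounded initial data, every Lipschitz coefficient vanishing at zero, and the coefficients $|u|^\kappa$ with $\frac1{2\beta}<\kappa\le1$. For nonnegative data it extends to rough noise, including space-time white noise. The solution is pathwise unique among all weak solutions, is bounded, and satisfies the $L^1$-contraction and comparison principles. No entropy condition is imposed, and the Laplacian may be replaced by a fractional Laplacian.
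\end{abstract}

\section{Introduction}

Fractional derivatives in time are a standard tool for describing transport with memory. They appear when particles are trapped for heavy-tailed times (cf.~\cite{MK00}) and when the permeability of a medium depends on its past (cf.~\cite{Ca99}). The basic operator is the Caputo derivative of order $\beta\in(0,1)$,
$$\db(u-u_0)(t)=\frac1{\Gamma(1-\beta)}\frac d{dt}\int_0^t(t-s)^{-\beta}(u(s)-u_0)\,ds .$$
A typical nonlinear example is the time-fractional porous medium equation $\db(u-u_0)=\Delta(|u|^{m-1}u)$ with $m>1$. We refer to \cite{VZ15} for its decay properties and to \cite{WWZ21,KK26} for its $L^1$-theory.

Stochastic time-fractional equations have mostly been studied in the semilinear case (see e.g.~\cite{CKK15,MN15,CHN19}). Liu, R\"ockner and da Silva \cite{LRS18,LRS21} developed a monotonicity method for quasi-linear equations, among them the porous medium equation, driven by an additive noise $\partial_t^\gamma\int_0^tB\,dW$ with $\gamma<\beta+\frac12$. Multiplicative noise was left open in \cite{LRS18}.

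In this paper we study
\begin{equation}\label{intro}
\db(u-u_0)=\Delta(|u|^{m-1}u)+\sigma(x,u)\dot W ,
\end{equation}
where $\dot W$ is white in time. This is the case $\gamma=1$, in which the restriction of \cite{LRS18} becomes $\beta>\frac12$. There are two obstacles. First, the drift is monotone in $H^{-1}$, but a nonlinear pointwise map $u\mapsto\sigma(u)$ is not Lipschitz in $H^{-1}$. Second, $u$ is not a semimartingale. Its natural time regularity $\beta-\frac12$ lies below the order $\beta/2$ of the energy form of $\db$, so the usual energy and entropy identities contain infinite terms.

Our main result, Theorem \ref{main}, gives existence, pathwise uniqueness, boundedness and $L^1$-contraction for \eqref{intro}. If the noise has bounded covariance, it holds for all $m>1$ and all bounded data, provided $\sigma$ is Lipschitz away from zero and vanishes at zero to an order $\kappa>\frac1{2\beta}$. If the noise has spatial roughness $\alpha$, where $\alpha=\frac12$ is white noise on an interval, it holds for nonnegative data provided
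$$\kappa>\frac1{2\beta}+\frac{\alpha m}2 .$$
To the best of our knowledge the result is new even for $\sigma(u)=u$ and a single Brownian motion.

The proof has three steps.
\begin{enumerate}
\item We prove a Kato inequality for linear non-degenerate equations with measurable random coefficients. Its constants do not depend on the ellipticity, and it includes a bound for the sign changes of the solution in time.
\item We construct random barriers, which stay close to a prescribed constant and carry exactly the noise $\sigma$. Comparison with them shows that weak solutions are bounded, and it settles the case of nonnegative data.
\item Comparison with many barriers shows that a signed solution rarely passes from small values to much larger ones. This lets us couple it to the solution of a non-degenerate equation by a control that is small in $L^1$. The Kato inequality then removes the control.
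\end{enumerate}

Several ingredients have predecessors. Positivity and comparison for finite-dimensional stochastic Volterra equations were proved in \cite{ALP19,Al25,CF24}, and our use of the resolvent of the first kind follows \cite{ALP19}. The dissipation term in the Kato inequality comes from the deterministic identity for convex functions under convolution operators (cf.~\cite{GLS90,WWZ21}). Lifting nonnegative data away from zero is classical for the porous medium equation (cf.~\cite{Va07}). The coupling is a variant of the control-and-reimburse method of Kulik and Scheutzow \cite{KS20}, used for Volterra equations in \cite{Ha23}. Those works remove the control by Girsanov's theorem, whereas we use $L^1$-contraction and obtain pathwise statements.

For $\beta=1$, the variational theory is presented in \cite{BDR16}. Nonlinear pointwise coloured noise was treated for all $m>1$ by Dareiotis, Gerencs\'er and Gess \cite{DGG19}, with uniqueness in the class of entropy solutions. Bounded domains were treated in \cite{DGT20}, from which we take the weight $\varphi$ used below. For space-time white noise, martingale solutions were constructed in \cite{DGG21}, where uniqueness for Lipschitz $\sigma$ was left open. These works rest on It\^o's formula for the solution.

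The paper is organized as follows. Section 2 contains the main results and their proofs, for a general sub-Markovian generator in place of $\Delta$. In Section 3 we apply them to equations with coloured and with rough noise.

\section{Main Results}

Let $(\Lambda,\mathcal B,dx)$ be a measure space of finite mass $|\Lambda|$ such that $L^2(\Lambda)$ is separable. We write $\ip fh=\int_\Lambda fh\,dx$, and $\|\cdot\|_p$ for the norm of $L^p(\Lambda)$. Let $W^1,W^2,\dots$ be independent Brownian motions on $(\Omega,\mathcal F,\mathcal F_t,\PP)$ with a normal filtration. Fix $T<\infty$, $\beta\in(\frac12,1)$ and $m>1$, and put
$$\Psi(r)=|r|^{m-1}r,\qquad g(t)=\frac{t^{\beta-1}}{\Gamma(\beta)},\qquad k(t)=\frac{t^{-\beta}}{\Gamma(1-\beta)} .$$
Thus $g*k=1$ and $\db w=\frac d{dt}(k*w)$. We consider
\begin{equation}\label{eq}
\db(u-u_0)=L\Psi(u)+\sigma(x,u)\dot W,\qquad \dot W=\sum_iq_i(x)\dot W^i .
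\end{equation}
Suppose that there are constants $K,d>0$, $\alpha\in[0,2-\frac1\beta)$ and $\kappa$ for which the following conditions hold.
\begin{enumerate}
\item[$(H1)$] (Ultracontractivity) $L$ is self-adjoint on $L^2(\Lambda)$, the semigroup $P_t=e^{tL}$ is sub-Markovian, and $\|P_t\|_{1\to\infty}\le Kt^{-d/2}$ for all $t>0$.
\item[$(H2)$] (Roughness of the noise) $q_i\in L^\infty(\Lambda)$, and for $h\in L^2(\Lambda)$ and $t>0$,
$$\sum_i|P_t(hq_i)|^2\le Kt^{-\alpha}P_t(h^2).$$
\item[$(H3)$] (Vanishing at zero) $\sigma:\Lambda\times\R\to\R$ is measurable and continuous in $r$, with $\sigma(x,0)=0$ and $|\sigma(x,r)|\le K(1+|r|)$. It is Lipschitz in $r$ on compact subsets of $\R\setminus\{0\}$, uniformly in $x$, and
$$|\partial_r\sigma(x,r)|\le K|r|^{\kappa-1}\ \text{ for a.e. } r\in[-1,1],\qquad \kappa>\frac1{2\beta}+\frac{\alpha m}2 .$$
\end{enumerate}

By $(H1)$, $P_t$ is Hilbert--Schmidt and $\|P_t\|_{\infty\to\infty}\le\frac12$ for large $t$. Hence there is an orthonormal basis $(e_j)$ with $Le_j=-\mu_je_j$, $\mu_j>0$ and $\sum_je^{-t\mu_j}\|e_j\|_\infty^2<\infty$. Symmetry and interpolation give
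\begin{equation}\label{semi}
\|P_t\|_{p\to p}\le Ce^{-ct},\qquad \|P_t\|_{p\to\infty}\le Ct^{-d/(2p)},\qquad 1\le p\le\infty .
\end{equation}
The function $\varphi=(-L)^{-1}1=\int_0^\infty P_t1\,dt$ is bounded and positive a.e.

A \emph{process} is a progressively measurable real function of $(\omega,t,x)$. Relations between processes hold a.e., and stopping times take values in $[0,T]$.

\begin{defn}
Let $\tau$ be a stopping time. Let $w,h,U,f$ be processes such that a.s.\ $w,h\in L^2((0,\tau)\times\Lambda)$ and $U,f\in L^1((0,\tau)\times\Lambda)$. We write
$$\db w=LU+f+h\dot W\quad\text{on }[0,\tau]$$
if for every $j$, a.s., for a.e.\ $t\le\tau$,
$$(k*\ip w{e_j})(t)=\int_0^t\ip{f-\mu_jU}{e_j}\,ds+\sum_i\int_0^t\ip{hq_i}{e_j}\,dW^i_s .$$
A \emph{weak solution} on $[0,\tau]$ is a process $u$ that belongs a.s.\ to $L^{m+1}((0,\tau)\times\Lambda)$ and satisfies \eqref{eq} in this sense. If no interval is named, $\tau=T$.
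\end{defn}

The stochastic integral exists because $(H2)$ gives $\sum_i\ip{hq_i}{e_j}^2\le C_j\|h\|_2^2$. Note that $\db(w-w_0)=\db w-kw_0$, so an initial value acts as a source term.

\begin{thm}\label{main}
Suppose that $(H1)$--$(H3)$ hold and $u_0\in L^\infty(\Lambda)$. Assume that
$$\text{(a) }\ \sum_iq_i^2\le K\qquad\text{or}\qquad\text{(b) }\ u_0\ge0 .$$
Then \eqref{eq} has exactly one weak solution $u$. It satisfies $\E\|u\|^p_{L^\infty((0,T)\times\Lambda)}<\infty$ for every $p<\infty$, and $u\ge0$ if $u_0\ge0$. If $v$ is any weak solution with initial value $v_0\in L^\infty(\Lambda)$, then
\begin{equation}\label{contr}
\E\|(v(t)-u(t))^+\|_1\le\|(v_0-u_0)^+\|_1\qquad\text{for a.e. }t\in[0,T].
\end{equation}
\end{thm}

\begin{rem}
$(i)$ In case (a), condition $(H2)$ holds with $\alpha=0$ by Jensen's inequality, so $\kappa>\frac1{2\beta}$ suffices for every $m$. In case (b), uniqueness holds among all weak solutions, whatever their sign. Since the filtration is arbitrary, $u$ is adapted to the augmented filtration of the noise.

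$(ii)$ Formal limits of the threshold in $(H3)$ are known exponents. For $\alpha=0$ it is the exponent $\frac1{2\beta}$ of Mytnik and Salisbury \cite{MS15} for scalar Volterra equations, which becomes the Yamada--Watanabe exponent at $\beta=1$. See \cite{V26} for recent non-uniqueness results for such equations. For $\beta=m=1$ and $\alpha=\frac12$ it is the exponent $\frac34$ of \cite{MP11}, which is sharp by \cite{MMP14}. The uniqueness results just cited allow $\sigma$ to be merely H\"older continuous at every point, while we allow this only at zero.

$(iii)$ We do not prove that the threshold is optimal. Nor do we treat signed data with rough noise, coefficients with $\sigma(x,0)\ne0$, or the noises of order $\gamma<1$ considered in \cite{LRS18}.
\end{rem}

By uniqueness the solution extends to $[0,\infty)$. In a time-averaged sense it decays at the deterministic rate $t^{-\beta/m}$ of \cite{VZ15}, with a constant that does not depend on the noise.

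\begin{cor}\label{decay}
If $(H1)$--$(H3)$ hold and $0\le u_0\in L^\infty(\Lambda)$, then
$$\lim_{t\to\infty}t^{\beta-1}\int_0^t\E\|u(s)\|_m^m\,ds=\frac{\ip{u_0}\varphi}{\Gamma(2-\beta)} .$$
\end{cor}

We begin the proofs with linear estimates. Put
$$\nu=1-\frac1{2\beta}-\frac\alpha2>0,\qquad \tn w_{p,\rho}^p=\E\int_0^Te^{-\rho t}\|w(t)\|_p^p\,dt,\qquad \tn w_p=\tn w_{p,0}.$$
Let $\X$ be the space of processes with $\tn w_2<\infty$. Let $\Y$ be the set of processes $f$ with $|f|\le f^0+Ck$ for some $f^0\in\X$ and some constant $C$. For $y:[0,T]\to L^\infty(\Lambda)$, extended by zero to $t<0$, let $[y]_\vartheta$ be its $\vartheta$-H\"older seminorm on $(-\infty,T]$.

Let $\eta_r$ be the one-sided stable density with Laplace transform $e^{-rz^\beta}$. Since $\eta_r(t)=r^{-1/\beta}\eta_1(r^{-1/\beta}t)$ and $\eta_1\in H^1(\R)$, we have for $0<\vartheta\le\frac12$
\begin{equation}\label{eta}
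\|\eta_r\|_{L^2}=Cr^{-\frac1{2\beta}},\qquad \|\eta_r(\cdot+h)-\eta_r\|_{L^2}\le C|h|^{2\vartheta}r^{-\frac{1+4\vartheta}{2\beta}} .
\end{equation}
For $\mu>0$, the kernel $g^\mu=\int_0^\infty e^{-\mu r}\eta_r\,dr$ has Laplace transform $(z^\beta+\mu)^{-1}$. It satisfies $0\le g^\mu\le g$, and $\mu g^\mu$ is a probability density. For $A=\lambda-DL$ with $\lambda\ge0$ and $D>0$, define
$$S_A(t)=\int_0^\infty\eta_r(t)e^{-rA}dr,\qquad R_Ay=AS_A*y,\qquad G_Ah=\sum_i\int_0^tS_A(t-s)(h(s)q_i)\,dW^i_s .$$
Let $w,y,h\in\X$ and $f\in\Y$. Solving the scalar equation for each $\ip w{e_j}$ shows that
\begin{equation}\label{mild}
\db w=-A(w-y)+f+h\dot W\quad\Longleftrightarrow\quad w=R_Ay+S_A*f+G_Ah .
\end{equation}
The same holds on $[0,\tau]$, where the right-hand side depends only on the restrictions of $y,f,h$ to $[0,\tau]$.

\begin{lem}\label{lin}
$(i)$ For $2\le p<\infty$,
$$\tn{G_Ah}_{p,\rho}\le C_pD^{-\alpha/2}(\lambda+D)^{-\nu}\tn h_{p,\rho}.$$
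For fixed $A$, the norm of $G_A$ with respect to $\tn\cdot_{p,\rho}$ tends to zero as $\rho\to\infty$. If $\sum q_i^2\le K$, this also holds for $D=0<\lambda$, with $\alpha=0$.

$(ii)$ Suppose that $|h|\le1$, $p>1/\vartheta$ and $\nu'=\nu-\frac{2\vartheta}\beta-\frac d{2p}>0$. Then
$$\big(\E[G_Ah]_\vartheta^p\big)^{1/p}\le CD^{-\frac\alpha2-\frac d{2p}}(\lambda+D)^{-\nu'} .$$

$(iii)$ We have $\tn{R_Ay}_{2,\rho}\le\tn y_{2,\rho}$. For $0<\vartheta<1$ we have $[R_Ay]_\vartheta\le C_\vartheta[y]_\vartheta$, where $C_\vartheta\ge1$ does not depend on $A$.
\end{lem}

\begin{proof}
By $(H2)$ and \eqref{semi},
$$\big\|(e^{-rA}(hq_i))_i\big\|_{L^p(\Lambda;\ell^2)}\le\pi(r)\|h\|_p,\qquad \pi(r)=C(Dr)^{-\alpha/2}e^{-c(\lambda+D)r}.$$
If $\sum q_i^2\le K$ and $D=0$, this holds with $\pi(r)=Ce^{-\lambda r}$. Write $G_Ah=\int_0^\infty G_r\,dr$ with
$$G_r(t)=\sum_i\int_0^t\eta_r(t-s)e^{-rA}(hq_i)\,dW^i_s.$$
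The Burkholder inequality at each $x$, followed by the inequalities of Minkowski and Young, gives
$$\tn{G_r}_{p,\rho}\le C\pi(r)\|e^{-\rho\,\cdot/p}\eta_r\|_{L^2}\tn h_{p,\rho}.$$
Integration in $r$, using \eqref{eta} and dominated convergence, proves $(i)$.

For $(ii)$, take a factor $e^{-rA/2}$ out of $G_r$ and use its $L^p\to L^\infty$ bound. This gives
$$\big(\E\|G_Ah(t)-G_Ah(t')\|_\infty^p\big)^{1/p}\le C|t-t'|^{2\vartheta}\int_0^\infty(Dr)^{-\frac d{2p}}\,\pi(r/2)\,r^{-\frac{1+4\vartheta}{2\beta}}dr .$$
The integral is a constant times $D^{-\alpha/2-d/(2p)}(\lambda+D)^{-\nu'}$. Now apply Kolmogorov's criterion in the closed span of the $e_j$ in $L^\infty(\Lambda)$.

The first claim in $(iii)$ holds because $R_A$ convolves each coefficient with a probability density. The second is a Schauder estimate of the type proved in \cite{CGL00}, and we include the argument. Let $\mathcal E(t)=1-\int_0^tAS_A\,ds$. Its Laplace transform is $z^{\beta-1}(z^\beta+A)^{-1}$. Since $e^{-rA}$ is a contraction on $L^\infty$, this operator has norm at most $C/|z|$ on $L^\infty$ in a sector $|\arg z|\le\phi$ with $\frac\pi2<\phi<\frac\pi{2\beta}$. Laplace inversion gives $\|\mathcal E^{(n)}(t)\|_{\infty\to\infty}\le Ct^{-n}$ for $n=0,1,2$, uniformly in $A$. Now
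$$(R_Ay-y)(t)=\int_0^\infty\mathcal E'(r)(y(t)-y(t-r))\,dr .$$
Compare this formula at $t+h$ and at $t$. The parts $r<2h$ and $r<h$, respectively, are bounded by $Ch^\vartheta[y]_\vartheta$. The difference of the remaining parts is
$$\int_h^\infty(\mathcal E'(r+h)-\mathcal E'(r))(y(t)-y(t-r))\,dr-\mathcal E(2h)(y(t+h)-y(t)),$$
and it obeys the same bound.
\end{proof}

Let $\Phi,\Sigma$ be progressively measurable functions of $(\omega,t,x,r)$. We call the pair \emph{regular} if $\Phi(0),\Sigma(0)\in\X$, the difference quotients of $\Phi$ in $r$ lie in some interval $[a_0,a_1]\subset(0,\infty)$, and those of $\Sigma$ are bounded.

\begin{lem}\label{nondeg}
If $(\Phi,\Sigma)$ is regular and $f\in\Y$, then
$$\db w=-A\Phi(w)+f+\Sigma(w)\dot W$$
has a unique solution in $\X$. Every solution on $[0,\tau]$ with $1_{[0,\tau]}w\in\X$ agrees with it on $[0,\tau]$. Existence also holds if $f=f(w)$ is a map from $\X$ to $\X$ that is Lipschitz for $\tn\cdot_{2,\rho}$, uniformly in $\rho\ge0$.
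\end{lem}

\begin{proof}
By \eqref{mild}, the equation is $w=\mathcal T(w)$, where
$$\mathcal T(w)=R_{a_1A}\big(w-\Phi(w)/a_1\big)+S_{a_1A}*f+G_{a_1A}\Sigma(w).$$
Here $S_{a_1A}*f\in\X$ because $\|S_{a_1A}(t)\|_{2\to2}\le g(t)$. The first term of $\mathcal T$ has Lipschitz constant at most $1-a_0/a_1$ for $\tn\cdot_{2,\rho}$, and the constants of the other two tend to zero as $\rho\to\infty$. So $\mathcal T$ is a contraction for large $\rho$. For the local statement, apply the same estimate to $1_{[0,\tau]}\mathcal T(1_{[0,\tau]}w)$.
\end{proof}

The next lemma is the pathwise monotonicity of $\db$ that underlies \cite{LRS18}, in the form we need.

\begin{lem}\label{energy}
Let $2\le p<\infty$ and $p'=p/(p-1)$. Suppose that $\db y=LU$ on $[0,\tau]$, and that a.s.\ $y\in L^p((0,\tau)\times\Lambda)$ and $U\in L^{p'}((0,\tau)\times\Lambda)$. Then $\int_0^\tau e^{-\rho t}\ip Uy\,dt\le0$ a.s.\ for all $\rho\ge0$.
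\end{lem}

\begin{proof}
The coefficients satisfy $y_j=-\mu_j\,g*U_j$. Since $\operatorname{Re}z^{-\beta}\ge0$ for $\operatorname{Re}z>0$, we have $\int_0^tf\,(g*f)\,ds\ge0$ for $f\in L^2(0,t)$. Convolution with a mollifier supported in $(0,\infty)$ extends this to $f\in L^{p'}$ with $g*f\in L^p$. Hence $\int_0^tU_jy_j\,ds\le0$ for $t\le\tau$. Summing with weights $e^{-\varepsilon\mu_j}$ gives $\int_0^t\ip U{P_\varepsilon y}\,ds\le0$. Let $\varepsilon\to0$, and insert the weight $e^{-\rho t}$ by integration by parts.
\end{proof}

We now prove the Kato inequality. The constant $c$ plays the role of a boundary value for $aw$. None of the bounds depends on $a$ or $b$.

\begin{prp}\label{kato}
Let $a,b$ be processes that are bounded on $[0,\tau]$, with $a\ge a_0>0$ there, and let $c\in\R$. Suppose that
$$\db w=L(aw-c)+f+bw\dot W\quad\text{on }[0,\tau],$$
where $\hat w=1_{[0,\tau]}w\in\X$ and $\hat f=1_{[0,\tau]}f\in\Y$. Then, for a.e.\ $t$,
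\begin{equation}\label{K1}
\E\ip{\hat w^+(t)}\varphi\le g*\big(\E\ip{\hat f^+}\varphi+c^+|\Lambda|\big)(t).
\end{equation}
If $c\le0$, then also
\begin{gather}
\E\|\hat w^+(t)\|_1\le\big(g*\E\|\hat f^+\|_1\big)(t),\label{K2}\\
\E\int_\Lambda\iint_{0<s<t<\tau}|k'(t-s)|\,|w(s)|\,1_{\{w(s)w(t)<0\}}\,ds\,dt\,dx\le\tn{\hat f^+}_1 .\label{K3}
\end{gather}
\end{prp}

\begin{proof}
Put $a=a_0$ and $b=f=0$ after $\tau$. By Lemma \ref{nondeg} we may then assume $\tau=T$.

\textbf{Step 1: Approximation.} We make three successive changes.
\begin{enumerate}
\item Keep only the first $N$ modes of the noise. This preserves $(H2)$ with the same constant.
\item Replace $L$ by $L_\varepsilon=\varepsilon^{-1}(J_\varepsilon-1)$, where $J_\varepsilon=(1-\varepsilon L)^{-1}$. With $\tilde f=f-cL_\varepsilon1$, the equation becomes
$$w=g*(L_\varepsilon(aw)+\tilde f)+\sum_{i\le N}\int_0^tg(t-s)\,bwq_i\,dW^i_s .$$
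\item Replace $g$ in this equation by $\tilde g=g(\cdot+\delta)$.
\end{enumerate}
At each stage the solutions are fixed points of maps that converge pointwise on $\X$ and are contractions for a suitable $\tn\cdot_{2,\rho}$, uniformly in the new parameter. For the first two stages we use the map $\mathcal T$ of Lemma \ref{nondeg}. In the second stage the eigenvalues $\mu_j$ become $\mu_j/(1+\varepsilon\mu_j)$, and the noise term is controlled by $g^\mu\le g$ and the boundedness of $q_1,\dots,q_N$. For the third stage we use the displayed equation, the boundedness of $L_\varepsilon$, and the facts that $\tilde g\le g$ and $\tilde g\to g$ in $L^2(0,T)$. Hence the solutions converge in $\X$ as $\delta\to0$, then $\varepsilon\to0$, and then $N\to\infty$.

\textbf{Step 2: The estimate for the approximation.} The kernel $\tilde g$ is completely monotone. By \cite[Chapter 5, Theorem 5.4]{GLS90}, there is a completely monotone function $\ell$ with
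$$\tilde g/\tilde g(0)+\ell*\tilde g=1 .$$
Differentiating this identity gives a Volterra equation of the second kind for $\ell$ with smooth data, so $\ell$ is smooth on $[0,\infty)$. It follows that $w$ is an It\^o process with $w(0)=0$ and
$$\frac{dw}{\tilde g(0)}=\big(L_\varepsilon(aw)+\tilde f-\ell(0)w+|\ell'|*w\big)dt+bw\sum_{i\le N}q_i\,dW^i .$$
For a.e.\ $x$ we apply Tanaka's formula to $w^+$. The local time at zero vanishes, because the quadratic variation has density at most $Cw^2$. Since $(\ell*w^+)'=\ell(0)w^+-|\ell'|*w^+$, we get
$$\frac{w^+}{\tilde g(0)}+\ell*w^+=\int_0^t\Big(1_{\{w>0\}}\big(L_\varepsilon(aw)+\tilde f\big)-\mathcal D\Big)ds+\text{a martingale},$$
where
$$\mathcal D=1_{\{w>0\}}\,|\ell'|*w^-+1_{\{w\le0\}}\,|\ell'|*w^+\ge0 .$$
Let $\psi=\varphi$, or let $\psi=1$ and $c\le0$. The operator $J_\varepsilon$ is sub-Markovian, so
$$1_{\{w>0\}}L_\varepsilon(aw)\le L_\varepsilon(aw^+),\qquad L_\varepsilon1\le0,\qquad L_\varepsilon\varphi=-J_\varepsilon1\in[-1,0].$$
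Thus $Y=\E\ip{w^+}\psi$ satisfies
$$\frac Y{\tilde g(0)}+\ell*Y=\int_0^t\big(I-\E\ip{\mathcal D}\psi\big)ds,\qquad I\le\E\ip{f^+}\psi+c^+|\Lambda| .$$
This gives $Y=\tilde g*(I-\E\ip{\mathcal D}\psi)$ and $\int_0^T\E\ip{\mathcal D}\psi\,dt\le\int_0^TI\,dt$.

\textbf{Step 3: The limit.} The first relation yields \eqref{K1} and \eqref{K2}. As $\delta\to0$, the Laplace transform of $\ell$ tends to $z^{\beta-1}$. Since $\ell$ is decreasing and convex, it follows that $\ell\to k$ and $\ell'\to k'$ pointwise. The function $(r,r')\mapsto|r|1_{\{rr'<0\}}$ is lower semicontinuous, so the second relation and Fatou's lemma give \eqref{K3}.
\end{proof}

We shall apply this to differences of solutions, with $a$ and $b$ difference quotients of $\Psi$ and $\sigma$. This is possible when one of the two solutions stays away from zero. Indeed, if $r'$ lies in a compact subset of $\R\setminus\{0\}$, then for all $r\in\R$
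\begin{equation}\label{chord}
C^{-1}\le\frac{|\Psi(r)-\Psi(r')|}{|r-r'|+|r-r'|^m}\le C\quad(r\ne r'),\qquad|\sigma(x,r)-\sigma(x,r')|\le C|r-r'| .
\end{equation}
The next proposition supplies such solutions. We call $\zeta$ the \emph{barrier at level $\xi$}.

\begin{prp}\label{barrier}
There is $\vartheta>0$ with the following property. Let $r_0\in(0,\frac12]$, and let $0<|\xi|\le\frac12$ or $|\xi|\ge2$. Then there are processes $\zeta,f$ and a stopping time $\tau^\xi$ such that, on $[0,\tau^\xi]$,
$$|\zeta-\xi|\le r_0|\xi|,\qquad\db(\zeta-\xi)=L(\Psi(\zeta)-\Psi(\xi))+f+\sigma(\zeta)\dot W .$$
Here $|f|\le|\xi|^\vartheta$ if $|\xi|\le\frac12$, and $f=0$ if $|\xi|\ge2$. For every $n$,
$$\PP(\tau^\xi<T)\le C_{n,r_0}\min(|\xi|,|\xi|^{-1})^n .$$
\end{prp}

\begin{proof}
Consider the exponent
$$\kappa-1-(m-1)\Big(\frac\alpha2+\frac d{2p}\Big)+(1-\vartheta)\nu' .$$
As $\vartheta\to0$ and $p\to\infty$, it tends to $\kappa-\frac1{2\beta}-\frac{\alpha m}2>0$. Fix $\vartheta$ so small that both this exponent and $\nu'$ exceed some $c_1>0$ for all large $p$.

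Let $\Pi$ be the projection onto $[-r_0,r_0]$, and put
$$Q(r)=\Pi r-\frac{(1+\Pi r)^m-1}m,\qquad\Sigma(r)=\frac{\sigma(x,\xi(1+\Pi r))}\xi .$$
After decreasing $r_0$, we may assume that $Q$ has Lipschitz constant at most $1/(2C_\vartheta)$. Let $A=\lambda-DL$ with $D=m|\xi|^{m-1}$, where $\lambda=|\xi|^{\vartheta-1}$ if $|\xi|\le\frac12$ and $\lambda=0$ if $|\xi|\ge2$. By Lemma \ref{nondeg}, there is $F\in\X$ with
$$\db F=-A(F-Q(F))+\Sigma(F)\dot W .$$
That is, $F=G+R_AQ(F)$ with $G=G_A\Sigma(F)$. For fixed $\omega$, the map $y\mapsto G+R_AQ(y)$ is a contraction of $L^2((0,T)\times\Lambda)$. By Lemma \ref{lin}$(iii)$, it preserves the closed set $\{[y]_\vartheta\le2[G]_\vartheta\}$. Hence $[F]_\vartheta\le2[G]_\vartheta$.

Put $\tau^\xi=T\wedge\inf\{t:\|F(t)\|_\infty\ge r_0\}$ and $\zeta=\xi(1+F)$. On $[0,\tau^\xi]$ we have $D\xi(F-Q(F))=\Psi(\zeta)-\Psi(\xi)$. So $\zeta$ solves the stated equation with $f=-\lambda\xi(F-Q(F))$, and $|f|\le\lambda|\xi|$. Finally, $\PP(\tau^\xi<T)\le C\E[G]_\vartheta^p$. We have $|\Sigma|\le C|\xi|^{\kappa-1}$ for $|\xi|\le\frac12$ and $|\Sigma|\le C$ for $|\xi|\ge2$. By Lemma \ref{lin}$(ii)$, the probability is at most $C|\xi|^{c_1p}$ in the first case and at most $C|\xi|^{-(m-1)c_1p}$ in the second. Since $p$ is arbitrarily large, the claim follows.
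\end{proof}

For $M\ge2$, let $\zeta_+$ and $\zeta_-$ be the barriers at the levels $M$ and $-M$ with $r_0=\frac12$, and put $\tau_M=\tau^M\wedge\tau^{-M}$.

\begin{prp}\label{bounded}
Let $\tau\le\tau_M$ and $\|v_0\|_\infty\le M$.

$(i)$ Let $(\Phi,\Sigma)$ be regular and agree with $(\Psi,\sigma)$ at $r=\zeta_\pm$ on $[0,\tau]$, and let $|c|\le M^m$. Then the solution of
$$\db(z-v_0)=L(\Phi(z)-c)+\Sigma(z)\dot W$$
satisfies $\zeta_-\le z\le\zeta_+$ on $[0,\tau]$.

$(ii)$ Every weak solution $v$ on $[0,\tau]$ with initial value $v_0$ satisfies $\zeta_-\le v\le\zeta_+$ there. In particular $|v|\le2M$.
\end{prp}

\begin{proof}
$(i)$ The process $z-\zeta_+$ solves a linear equation as in Proposition \ref{kato}, with constant $c-M^m\le0$ and source $k(v_0-M)\le0$. So $z\le\zeta_+$ by \eqref{K2}. The lower bound is symmetric.

$(ii)$ Put $\bar v=(v\wedge\zeta_+)\vee\zeta_-$. On $[0,\tau]$, let $\Phi$ and $\Sigma$ interpolate $\Psi$ and $\sigma$ linearly between the nodes $\zeta_-\le\bar v\le\zeta_+$, and continue the outer pieces affinely. After $\tau$, put $\Phi(r)=r$ and $\Sigma=0$. Every piece has an endpoint $\zeta_\pm$, so the pair is regular by \eqref{chord}. Let $z$ be the solution from $(i)$ with $c=0$.

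On $[0,\tau]$, the difference $y=v-z$ satisfies $\db y=LU+h\dot W$, where
$$U=(\Psi(v)-\Psi(\bar v))+(\Phi(\bar v)-\Phi(z)),\qquad h=(\sigma(v)-\sigma(\bar v))+(\Sigma(\bar v)-\Sigma(z)).$$
By $(i)$, the numbers $v-\bar v$ and $\bar v-z$ never have opposite signs, and the second is bounded. Hence \eqref{chord} gives
$$Uy\ge C^{-1}(y^2+|y|^{m+1}),\qquad|U|\le C(|y|+|y|^m),\qquad|h|\le C|y| .$$
By stopping, we may assume that $\int_0^\tau\|v\|_{m+1}^{m+1}dt$ is bounded. Put $y=h=0$ after $\tau$, and let $G=G_{-L}h$. Then $\db(y-G)=L(U-G)$ on $[0,\tau]$. Lemma \ref{energy} with $p=m+1$ and Young's inequality give
$$\tn y_{2,\rho}^2+\tn y_{m+1,\rho}^{m+1}\le C\big(\tn G_{2,\rho}^2+\tn G_{m+1,\rho}^{m+1}\big),$$
with $C$ independent of $\rho$. For large $\rho$, Lemma \ref{lin}$(i)$ bounds the right-hand side by half of the left-hand side, which is finite. So $v=z$ on $[0,\tau]$.
\end{proof}

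Now fix $M\ge\|u_0\|_\infty+2$. Constants may depend on $M$ until the proof of Theorem \ref{main}. For $0<\theta<1$, let $(\Psi_\theta,\sigma_\theta)$ agree with $(\Psi,\sigma)$ for $\theta\le|r|\le2M$ and be linear on $[-\theta,0]$ and on $[0,\theta]$. For $|r|\ge2M$, continue $\Psi_\theta$ with slope $\Psi'(2M)$ and $\sigma_\theta$ with slope zero. This pair is regular. We shall prove the following local statement in both cases of Theorem \ref{main}.

\begin{enumerate}
\item[$(P)$] There is a weak solution $u$ on $[0,\tau_M]$ with initial value $u_0$ that has the following property. If $\tau\le\tau_M$ and $v$ is a weak solution on $[0,\tau]$ with $\|v_0\|_\infty\le M$, then
$$\E\big(1_{\{t<\tau\}}\|(v(t)-u(t))^+\|_1\big)\le\|(v_0-u_0)^+\|_1\quad\text{for a.e. }t,$$
and $v=u$ on $[0,\tau]$ if $v_0=u_0$.
\end{enumerate}

\begin{prp}\label{positive}
If $u_0\ge0$, then $(P)$ holds with $u\ge0$.
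\end{prp}

\begin{proof}
For $n\ge1$, choose $\xi_n\le2^{-n}$ so small that $\xi_n^\vartheta\le2^{-n}k(T)$ and $\PP(\tau^{\xi_n}<T)\le2^{-n}$, where $r_0=\frac12$. Let $\zeta_n$ be the barrier at level $\xi_n$, with source $f_n$. With $\theta=\xi_n/2$, let $z_n$ solve
$$\db(z_n-u_0-2^{1-n})=L(\Psi_\theta(z_n)-\xi_n^m)+\sigma_\theta(z_n)\dot W .$$
By Proposition \ref{bounded}$(i)$, $|z_n|\le2M$ on $[0,\tau_M]$. On $[0,\tau^{\xi_n}]$, the process $\zeta_n-z_n$ solves a linear equation with $c=0$ and source
$$f_n+k\,(\xi_n-u_0-2^{1-n})\le0 .$$
So $z_n\ge\zeta_n\ge\theta$ there, by \eqref{K2}. Consequently, on $[0,\tau_M\wedge\tau^{\xi_n}]$ the process $z_n$ solves its equation with $(\Psi,\sigma)$ in place of $(\Psi_\theta,\sigma_\theta)$.

Apply \eqref{K1} to $\pm(z_{n+1}-z_n)$ up to the time $\tau'=\tau_M\wedge\tau^{\xi_n}\wedge\tau^{\xi_{n+1}}$. This gives
$$\E\int_0^{\tau'}\ip{|z_{n+1}-z_n|}\varphi\,dt\le C2^{-n}.$$
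Almost surely, $\tau^{\xi_n}=T$ for all large $n$. Hence $z_n$ converges a.e.\ on $[0,\tau_M]$ to some $u\ge0$. By bounded convergence, $u$ is a weak solution there.

Let $v$ be as in $(P)$. It is bounded by Proposition \ref{bounded}$(ii)$. So \eqref{chord} allows us to apply Proposition \ref{kato} to $\pm(v-z_n)$ on $[0,\tau\wedge\tau^{\xi_n}]$, with $c=\mp\xi_n^m$. For the upper sign, \eqref{K2} and Fatou's lemma give the inequality in $(P)$. If $v_0=u_0$, this shows $v\le u$, and \eqref{K1} for the lower sign gives $u\le v$ in the limit.
\end{proof}

We turn to signed data and assume $\sum q_i^2\le K$. We may take $\alpha=0$ and $\kappa\le1$. Fix an integer $N\ge3$ with
\begin{equation}\label{N}
\frac{2m}N<\kappa-\frac1{2\beta},
\end{equation}
and for small $\theta$ put $\epsilon=\theta^{1/N}$ and $\theta_j=\epsilon^j$, $j\in\mathbb Z$. Let $z_\theta$ solve
$$\db(z_\theta-u_0)=L\Psi_\theta(z_\theta)+\sigma_\theta(z_\theta)\dot W .$$
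Let $\tau\le\tau_M$. In what follows, $v$ is either a weak solution as in $(P)$, or $v=z_{\theta'}$ with $\theta'\le\theta$ and $v_0=u_0$. Accordingly, $(\tilde\Psi,\tilde\sigma)$ denotes $(\Psi,\sigma)$ or $(\Psi_{\theta'},\sigma_{\theta'})$. We put $v=0$ outside $[0,\tau]$, so that $|v|\le2M$ by Proposition \ref{bounded}. Constants do not depend on $\theta$, $\theta'$, $\tau$ or $v$. We write $|Z|$ for the measure of a set $Z\subset\Omega\times(0,T)\times\Lambda$.

The next lemma constructs cut-off functions that separate small from large values of $|v|$ and are regular in time. The construction is soft thresholding across time scales, as in wavelet shrinkage.

\begin{lem}\label{cutoff}
For $3\le j\le N$ there are a process $\chi_j$ with values in $[0,1]$ and a set $Z_j$ with $|Z_j|\le C\theta^{2m+2}$ such that the following hold.
\begin{enumerate}
\item[$(i)$] Outside $Z_j$, $\chi_j=1$ where $|v|\le\theta_{j-1}$, and $\chi_j=0$ where $|v|\ge\theta_{j-2}$.
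\item[$(ii)$] $\chi_j$ is Lipschitz in $t$ with constant $C\theta^{-4m-8}$.
\item[$(iii)$] The function $\mathcal K_j(s)=\int_s^T|k'(t-s)|\,|\chi_j(t)-\chi_j(s)|\,dt$ satisfies
$$\tn{\mathcal K_j}_1\le C|\log\theta|^3/\theta_{j-1}.$$
\end{enumerate}
\end{lem}

\begin{proof}
Put $J=\lceil(4m+8)\log_2(1/\theta)\rceil$ and $\delta=1/(20J)$, and let
$$\Xi=0\vee\frac{\log(|v|/\theta_{j-1})}{\log(1/\epsilon)}\wedge1 .$$

\textbf{Step 1.} We claim that for $2^{-J}\le h\le1$,
\begin{equation}\label{cross}
\E\int_\Lambda\int_0^T\int_{t-h}^t1_{\{|\Xi(t)-\Xi(s)|>\delta\}}\,ds\,dt\,dx\le\frac{CJh^{1+\beta}}{\theta_{j-1}} .
\end{equation}
There is a constant $c_0>0$ with $\delta\log(1/\epsilon)\ge4c_0$. Consider the levels $\xi=\pm\theta_{j-1}e^{ic_0}$, $i=1,2,\dots$, with $|\xi|\le\theta_{j-2}$. There are at most $CJ$ of them. Take their barriers with $r_0$ so small that $e^{-c_0}<1-2r_0$ and $e^{c_0}>1+2r_0$. These barriers have modulus at least $\theta$, so $(\tilde\Psi,\tilde\sigma)$ agrees with $(\Psi,\sigma)$ at their values. Hence \eqref{K3} applies to $w=\operatorname{sign}(\xi)(v-\zeta)$ on $[0,\tau\wedge\tau^\xi]$, with $c=-|\xi|^m$, and its right-hand side is at most $C$.

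Suppose that $|\Xi(t)-\Xi(s)|>\delta$. Then for one of these levels, one of the numbers $|v(s)|,|v(t)|$ is at most $e^{-c_0}|\xi|$ and the other is at least $e^{c_0}|\xi|$. Give $\xi$ the sign of the value of $v$ with the larger modulus. If $0<s<t<\tau\wedge\tau^\xi$, then $w(s)w(t)<0$ and $|w(s)|\ge r_0\theta_{j-1}$. Since $|k'(t-s)|\ge C^{-1}h^{-1-\beta}$, such pairs contribute at most $Ch^{1+\beta}/\theta_{j-1}$ for each level.

All levels satisfy $|\xi|\le\epsilon$. By Proposition \ref{barrier}, the probability that some $\tau^\xi$ is less than $T$ is therefore at most $CJ2^{-J}$. This event contributes at most $CJh^2$. Pairs separated by $0$ or by $\tau$ contribute at most $Ch^2$, and pairs on the same side outside $[0,\tau]$ contribute nothing. This proves \eqref{cross}.

\textbf{Step 2.} For $0\le l\le J$, put
$$\Xi_l(t)=2^l\int_{t-2^{-l}}^t\Xi(s)\,ds,\qquad B_l=\{|\Xi_l-\Xi|>2\delta\}.$$
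At a point of $B_l$, the times $s\in[t-2^{-l},t]$ with $|\Xi(t)-\Xi(s)|>\delta$ have measure at least $\delta2^{-l}$. So \eqref{cross} gives $|B_l|\le CJ^22^{-l\beta}/\theta_{j-1}$. Define
$$d_l=\operatorname{sign}(\Xi_l-\Xi_{l-1})\big(|\Xi_l-\Xi_{l-1}|-4\delta\big)^+,\qquad\tilde\Xi=\Xi_0+\sum_{l=1}^Jd_l,\qquad\chi_j=0\vee(2-3\tilde\Xi)\wedge1,$$
and let $Z_j=B_J$. Since $\beta>\frac12$, we have $|Z_j|\le C\theta^{2m+2}$. Outside $Z_j$ we have $|\tilde\Xi-\Xi|\le4\delta J+2\delta<\frac13$, which gives $(i)$.

The process $d_l$ is bounded by $1$, is $C2^l$-Lipschitz in $t$, and vanishes outside $B_l\cup B_{l-1}$. This gives $(ii)$. It also shows that $d_l$ contributes to $\tn{\mathcal K_j}_1$ at most
$$C|B_l\cup B_{l-1}|\int_0^\infty r^{-1-\beta}(1\wedge2^lr)\,dr\le CJ^2/\theta_{j-1}.$$
The $1$-Lipschitz term $\Xi_0$ contributes at most $C$. Summing over $l$ proves $(iii)$.
\end{proof}

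\begin{prp}\label{signed}
If $\sum q_i^2\le K$, then $(P)$ holds.
\end{prp}

\begin{proof}
We construct processes $y,f\in\X$ such that
\begin{equation}\label{coupled}
\db(v+y-v_0)=L\Psi_\theta(v+y)+f+\sigma_\theta(v+y)\dot W\quad\text{on }[0,\tau]
\end{equation}
and $\tn y_1+\tn f_1\to0$ as $\theta\to0$, uniformly in $v$.

\textbf{Step 1: The coupling.} Put $h(r)=\sigma_\theta(v+r)-\tilde\sigma(v)$. This function is bounded and $C\theta^{\kappa-1}$-Lipschitz. Moreover $|h(0)|\le C\theta^\kappa$, and $h(0)=0$ where $|v|>\theta$. Let $\Pi_j$ be the projection onto $[-\theta_j,\theta_j]$. For $y\in\X$, define
$$H_0=h(y),\qquad H_j=1_{\{|v|\le\theta_j\}}h(\Pi_jy)\quad(1\le j\le N),\qquad H_{N+1}=0,$$
and put $h_j=H_j-H_{j+1}$. Then $h(y)=\sum_{j=0}^Nh_j$, and for $j\ge1$ the process $h_j$ vanishes where $|v|>\theta_j$. Also $|h_j|\le C\theta^{\kappa-1}Y_j$, where
$$Y_j=(|y|\wedge\theta_j)1_{\{|v|+|y|>\theta_{j+1}\}}\quad(j<N),\qquad Y_N=\theta .$$
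Put $\chi_0=\chi_1=\chi_2=1$, $Z=\bigcup_jZ_j$ and $h_*=\sum_j(1-\chi_j)h_j$. By Lemma \ref{cutoff}$(i)$, $h_*$ vanishes outside $Z$.

Define $\lambda$ by $\lambda^{-\nu}\theta^{\kappa-1}=\epsilon^{2m}$. Let $F_j=G_\lambda h_j$ and $F_*=G_\lambda h_*$, where $G_\lambda$ is the operator $G_A$ with $D=0$. Thus $\db F_j=-\lambda F_j+h_j\dot W$. For $2\le p<\infty$, Lemma \ref{lin}$(i)$ gives
\begin{equation}\label{Fj}
\tn{F_j}_p\le C\epsilon^{2m}\tn{Y_j}_p,\qquad\tn{F_*}_p\le C\min\Big(|Z|^{1/p},\ \epsilon^{2m}\sum_j\tn{Y_j}_p\Big).
\end{equation}
Put $G=\sum_j\chi_jF_j+F_*$. We have
$$k*(\chi_jF_j)(t)=\chi_j(t)(k*F_j)(t)-\int_0^tk(t-s)(\chi_j(t)-\chi_j(s))F_j(s)\,ds .$$
Since $\chi_j$ is Lipschitz in $t$, the last integral is absolutely continuous, and It\^o's product rule applies to the first term. The terms containing $\chi_j'$ cancel, and we obtain $\db G=f+h(y)\dot W$ with
$$f=-\lambda G+\sum_{j=3}^N\int_0^t|k'(t-s)|(\chi_j(t)-\chi_j(s))F_j(s)\,ds .$$
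For fixed $\theta$, the map $y\mapsto f$ is Lipschitz for $\tn\cdot_{2,\rho}$, uniformly in $\rho$. By Lemma \ref{nondeg}, there is $y\in\X$ with
$$\db y=L\big(\Psi_\theta(v+y)-\tilde\Psi(v)\big)+f+h(y)\dot W .$$
Adding the equation for $v$ gives \eqref{coupled}.

\textbf{Step 2: The size of $y$.} Write $\Psi_\theta(v+y)-\tilde\Psi(v)=ay+e$, where $a$ is a difference quotient of $\Psi_\theta$ and $e=\Psi_\theta(v)-\tilde\Psi(v)$. Then $|e|\le\theta^m$ and
\begin{equation}\label{a}
C^{-1}\le\frac a{(\theta+|v|+(|y|\wedge1))^{m-1}}\le C .
\end{equation}
Put $X=\tn{ay^2}_1+\theta^{m+1}$, which is finite. Since $\db(y-G)=L(ay+e)$, Lemma \ref{energy} and Young's inequality give
\begin{equation}\label{X}
X\le C\tn{aG^2}_1+C\theta^{m+1}.
\end{equation}
By \eqref{a},
$$\tn{Y_j}_2^2\le C\theta_{j+1}^{1-m}X,\qquad\tn{Y_j}_{m+1}^{m+1}+\tn{\,|y|\wedge1\,}_{m+1}^{m+1}\le CX .$$
H\"older's inequality and \eqref{Fj} therefore give
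$$\tn{(|y|\wedge1)^{m-1}G^2}_1\le CX^{\frac{m-1}{m+1}}\tn G_{m+1}^2\le C\epsilon^{4m}X .$$
Outside $Z$ we have $(\theta+|v|)^{m-1}\chi_j^2\le C\theta_{j-2}^{m-1}$ for all $0\le j\le N$. On $Z$ we use $\tn{F_j}_4\le C$. Thus
$$\tn{(\theta+|v|)^{m-1}G^2}_1\le C\sum_j\theta_{j-2}^{m-1}\tn{F_j}_2^2+C|Z|^{1/2}\le C\epsilon^{4m-3(m-1)}X+C\theta^{m+1}.$$
For small $\theta$ the terms containing $X$ can be absorbed in \eqref{X}. We obtain $X\le C\theta^{m+1}$, and hence $\tn y_2\le C\theta$ by \eqref{a}.

\textbf{Step 3: The size of $f$.} By \eqref{Fj}, $\tn G_2\le C\theta$. Since $\nu=1-\frac1{2\beta}$, condition \eqref{N} gives
$$\lambda\tn G_2\le C\lambda\theta=C\theta^{(\kappa-\frac1{2\beta}-\frac{2m}N)/\nu}\to0 .$$
The $j$-th integral in $f$ has $\tn\cdot_1$-norm at most $\tn{\mathcal K_j}_{p'}\tn{F_j}_p$. Here $\tn{F_j}_p\le C\theta_j$ by \eqref{Fj}, and $\mathcal K_j\le C\theta^{-4m-8}$ by Lemma \ref{cutoff}$(ii)$. Interpolation with Lemma \ref{cutoff}$(iii)$ gives
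$$\tn{\mathcal K_j}_{p'}\tn{F_j}_p\le C\frac{|\log\theta|^3}{\theta_{j-1}}\,\theta^{-\frac{4m+8}p}\,\theta_j=C|\log\theta|^3\,\theta^{\frac1N-\frac{4m+8}p}.$$
This tends to zero if we fix $p>N(4m+8)$. So $\tn f_1\to0$.

\textbf{Step 4: Conclusion.} The pair $(\Psi_\theta,\sigma_\theta)$ is regular, so \eqref{K2} applies to $\pm(v+y-z_\theta)$ with $c=0$. Its bound does not depend on the ellipticity constant $\theta^{m-1}$. Therefore
\begin{equation}\label{final}
\E\big(1_{\{t<\tau\}}\|(\pm(v-z_\theta))^+(t)\|_1\big)\le\|(\pm(v_0-u_0))^+\|_1+\E\|y(t)\|_1+(g*\E\|f\|_1)(t).
\end{equation}
The last two terms tend to zero in $L^1(0,T)$, uniformly in $v$. Taking $v=z_{\theta'}$ and $\tau=\tau_M$ shows that $1_{[0,\tau_M]}z_\theta$ is Cauchy for $\tn\cdot_1$. These processes are bounded by $2M$, and $(\Psi_\theta,\sigma_\theta)\to(\Psi,\sigma)$ uniformly on $[-2M,2M]$. So the limit $u$ is a weak solution on $[0,\tau_M]$. Taking for $v$ a weak solution in \eqref{final} and letting $\theta\to0$ gives the rest of $(P)$.
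\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}:} By Propositions \ref{positive} and \ref{signed}, $(P)$ holds for every large integer $M$. By the uniqueness in $(P)$, the local solutions for $M$ and $M'$ agree on $[0,\tau_M\wedge\tau_{M'}]$. By Proposition \ref{barrier}, $\PP(\tau_M<T)\le C_nM^{-n}$ for every $n$. So the stopping times $\inf_{M'\ge M}\tau_{M'}$ increase with $M$ and a.s.\ equal $T$ for large $M$. The local solutions thus define a weak solution $u$ on $[0,T]$. It is nonnegative if $u_0\ge0$, by Proposition \ref{positive}. Since $|u|\le2M$ on the event $\{\tau_M=T\}$, all moments of its supremum are finite. Uniqueness and \eqref{contr} follow from $(P)$ with $\tau=\tau_M$, on letting $M\to\infty$. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{decay}:} Put $Y(t)=\E\ip{u(t)}\varphi$, $I(t)=\int_0^t\E\|u\|_m^m\,ds$ and $Y_0=\ip{u_0}\varphi/\Gamma(2-\beta)$. Taking expectations in \eqref{eq} and testing with $\varphi$ gives
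$$(k*Y)(t)+I(t)=Y_0t^{1-\beta}.$$
Hence $I(t)\le Y_0t^{1-\beta}$, and H\"older's inequality gives $\int_0^tY\,ds\le Ct^{1-\beta/m}$. It follows that $\int_0^tk*Y\,ds=o(t^{2-\beta})$, so $t^{\beta-2}\int_0^tI\,ds\to Y_0/(2-\beta)$. Since $I$ is increasing, the monotone density theorem \cite[Theorem 1.7.2]{BGT87} yields $t^{\beta-1}I(t)\to Y_0$. \qed

\section{Application to Examples}

Let $\Lambda\subset\R^d$ be any bounded open set, and let $\Delta$ be the Dirichlet Laplacian on $\Lambda$. Its heat kernel $p_t$ is bounded by the Gaussian kernel of $\R^d$, so $(H1)$ holds. We consider
\begin{equation}\label{PME}
\db(u-u_0)=\Delta(|u|^{m-1}u)+\sigma(x,u)\dot W\quad\text{in }(0,T)\times\Lambda .
\end{equation}
Our weak solutions take values in $L^{m+1}(\Lambda)$, which is the space $V$ of the Gelfand triple used in \cite{LRS18}.

\subsection{Time-fractional porous medium equation with coloured noise}

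\begin{thm}\label{ex1}
Let $\beta\in(\frac12,1)$, $m>1$ and $\sum q_i^2\in L^\infty(\Lambda)$. Suppose that $\sigma$ is measurable and Lipschitz in $r$, uniformly in $x$, with $\sigma(x,0)=0$, or that $\sigma(r)=|r|^\kappa$ with $\frac1{2\beta}<\kappa\le1$. Then the conclusions of Theorem \ref{main} hold for \eqref{PME} for every $u_0\in L^\infty(\Lambda)$. In particular, any two weak solutions with bounded initial values satisfy, for a.e.\ $t$,
$$\E\|u(t)-v(t)\|_1\le\|u_0-v_0\|_1,$$
and $u_0\le v_0$ implies $u\le v$.
\end{thm}

\begin{proof}
By Jensen's inequality, $|P_t(hq_i)|^2\le P_t(h^2q_i^2)$. So $(H2)$ holds with $\alpha=0$. Condition $(H3)$ holds with $\kappa=1$ in the Lipschitz case and with the given $\kappa$ otherwise. We are in case (a) of Theorem \ref{main}, and we apply \eqref{contr} in both directions.
\end{proof}

\begin{rem}
Examples are $\sigma(r)=r$, $\sigma(r)=\sin r$ and the logistic coefficient $\sigma(r)=(r(1-r))^+$. No regularity in $x$ is required of $\sigma$ or of the $q_i$, and none is required of $\partial\Lambda$.
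\end{rem}

\subsection{Time-fractional porous medium equation with rough noise}

\begin{thm}\label{ex2}
Let $0\le u_0\in L^\infty(\Lambda)$. The conclusions of Theorem \ref{main} hold for \eqref{PME} in each of the following cases.

$(i)$ $d=1$, $\dot W$ is space-time white noise, $\beta\in(\frac23,1)$, and $(H3)$ holds with $\alpha=\frac12$, that is, with $\kappa>\frac1{2\beta}+\frac m4$. In particular, every Lipschitz coefficient with $\sigma(x,0)=0$ is allowed if $1<m<4-\frac2\beta$.

$(ii)$ $\dot W$ is white in time with spatial covariance $|x-y|^{-\varrho}$, where $0<\varrho<\min(d,4-\frac2\beta)$, and $(H3)$ holds with $\alpha=\varrho/2$.
\end{thm}

\begin{proof}
We only need to verify $(H2)$. In $(i)$, take $q_i=e_i$. By Parseval's identity,
$$\sum_i|P_t(hq_i)(x)|^2=\int_\Lambda p_t(x,y)^2h(y)^2\,dy\le Ct^{-1/2}P_t(h^2)(x).$$
In $(ii)$, the covariance operator is compact and nonnegative on $L^2(\Lambda)$. Its eigenfunctions with nonzero eigenvalue are bounded, because a suitable iterate has a bounded kernel. Let $q_i$ be the normalized eigenfunctions multiplied by the square roots of the eigenvalues. Then
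$$\sum_i|P_t(hq_i)(x)|^2=\iint p_t(x,y)p_t(x,y')\frac{h(y)h(y')}{|y-y'|^\varrho}\,dy\,dy'\le Ct^{-\varrho/2}P_t(h^2)(x).$$
Here we used $2|h(y)h(y')|\le h(y)^2+h(y')^2$ and the Gaussian bound for $p_t$.
\end{proof}

\begin{rem}
Condition $(H1)$ also holds for symmetric, uniformly elliptic operators in divergence form with bounded measurable coefficients and Dirichlet boundary conditions. It holds as well for the restricted and the spectral fractional Laplacian $-(-\Delta)^s$, $0<s<1$, with $d/s$ in place of $d$. Hence Theorem \ref{ex1} remains true for
$$\db(u-u_0)+(-\Delta)^s(|u|^{m-1}u)=\sigma(x,u)\dot W .$$
For this equation on an interval, the proof of Theorem \ref{ex2}$(i)$ shows that space-time white noise satisfies the inequality in $(H2)$ with $\alpha=\frac1{2s}$. Theorem \ref{main} then applies to nonnegative data if $\frac1{2s}<2-\frac1\beta$ and $\kappa>\frac1{2\beta}+\frac m{4s}$.
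\end{rem}

\end{document}
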